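# Boundaries of the vortex phase in a small rotating asymmetric Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the boundaries of the vortex phase for a condensate in the lowest band of a rotating harmonic trap with asymmetry $\epsilon$ and interaction strength $\gamma$. The results concern global energy minima, with no truncation of the basis. We prove that the threshold for stabilizing a vortex lies between two constant multiples of $\epsilon$. For $\gamma\gg\epsilon$, the re-entrant transition is sharp: on one side no vortex remains inside the cloud, and on the other the number of vortices is at least proportional to its length. Its location is fixed by a single variational constant, $2.83<\mu_*<4.883$, which lies strictly below the roton instability of the uniform channel. For small asymmetry we also solve the continuous entry of the first vortex. It begins at a distance of order $\epsilon^{3/4}$ below the critical frequency of the symmetric trap. We obtain the coefficient, the vortex position and the angular momentum in closed form.

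## I. INTRODUCTION

Vortices in trapped condensates are commonly produced by rotating a slightly elliptical potential [1]. In a circular trap with weak interactions, the first vortex appears discontinuously at the rotation speed $\Omega_0=1-\gamma/\sqrt{8\pi}$ [2]. Here $\gamma=Na/d_z$, and we set $\hbar$, the atomic mass and $\omega_x$ equal to one. The other transverse frequency is $\omega_y=1+\epsilon$.

Linn, Niemeyer and Fetter [3] studied $\epsilon>0$ by minimizing the energy numerically over at most eleven states of the lowest band. They found a threshold $\gamma_c$ below which no vortex is stabilized, a return to the vortex-free state as $\Omega\to1$, and a first transition that becomes continuous for larger $\gamma$.

Later work identified this band as a deformed lowest Landau level [4,5]. Aftalion, Blanc and Lerner [6] analyzed the energy for $1-\Omega\gg\epsilon^3$ and for $1-\Omega\ll\epsilon^3$, and derived the limiting profile in the second case. They left open the intermediate regime, where the re-entrant transition occurs. In the infinite channel at $\Omega=1$, a roton softens at reduced density $4.9$, and a single row of vortices was found above $5.4$ [7–9]. The breaking of parity near the first transition has been studied with few-mode models and numerical diagonalization [10–12].

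We treat the functional of Ref. [3] with its cutoff removed, and prove three results.

1. For $\gamma/\epsilon\to\infty$, the re-entrant transition occurs at
$$1-\Omega^2\simeq\mu_*^3\,\frac{(\omega_y^2+3)(\omega_y^2-1)^3}{576\,\gamma^2},\qquad \frac{388}{137}\le\mu_*<4.883, \tag{1}$$
where $\mu_*$ is defined in Eq. (12). This decides when vortices are present in the regime left open in Ref. [6].

2. The threshold obeys $c\epsilon\le\gamma_c\le C\epsilon$ for $0<\epsilon\le1$. The lower bound covers all rotation speeds, including $\Omega\to1$, where any fixed finite basis fails.

3. For $\epsilon\to0$, the first transition has an exact solution, from the onset of parity breaking to the arrival of the vortex at the center.

Section II reduces the problem to one dimension. Section III derives the phase diagram, and Sec. IV treats the angular momentum. The letters $c$ and $C$ denote positive constants that may change from line to line.

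## II. BASIC FORMALISM

In this section we rewrite the energy, collect some local estimates, and say when a zero of the wave function counts as a vortex. Throughout, $0<\epsilon\le1$ and $0<\Omega<1$.

### A. Energy in the lowest band

We use the standard normal-mode decomposition [5,6,13]. Put $s_x=1-\Omega^2$, $s_y=\omega_y^2-\Omega^2$ and $d=s_y-s_x$. The equations of motion are $\ddot x=-s_xx+2\Omega\dot y$ and $\ddot y=-s_yy-2\Omega\dot x$. Their frequencies satisfy
$$(\omega_\pm^2-s_x)(\omega_\pm^2-s_y)=4\Omega^2\omega_\pm^2,\qquad \omega_+^2<s_x<s_y<\omega_-^2 .$$
Write $x=x_++x_-$ and $y=y_++y_-$. Each mode obeys $\dot x_\pm=\mp\omega_\pm y_\pm/b_\pm$ and $\dot y_\pm=\pm\omega_\pm b_\pm x_\pm$, where
$$b_\pm=\frac{|s_x-\omega_\pm^2|}{2\Omega\omega_\pm}=\frac{2\Omega\omega_\pm}{|s_y-\omega_\pm^2|},\qquad b_+<1<b_-,\qquad b_+b_-=\sqrt{s_x/s_y}.$$
The conditions $[x,y]=0$ and $[x,\dot x]=i$ give $[x_\pm,y_\pm]=\mp i\ell^2$, with $\ell^{-2}=(\omega_-^2-\omega_+^2)/2\Omega$. The transverse Hamiltonian is then $\sum_\pm\omega_\pm(b_\pm x_\pm^2+y_\pm^2/b_\pm)/2\ell^2$.

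In the lowest band, the $-$ mode is in its ground state. The $+$ mode has the canonical pair $X=\sqrt{b_-}\,x_+/\ell$, $P=-y_+/(\sqrt{b_-}\,\ell)$, a wave function $f(X)$, and the Hamiltonian
$$\kappa(P^2+\alpha^2X^2),\qquad \alpha=\frac{b_+}{b_-}<1,\qquad\kappa=\frac{\omega_+}{2\alpha}.$$
In the coordinates $\xi=\sqrt{b_-}\,x/\ell$ and $\eta=-y/(\sqrt{b_-}\,\ell)$, the density is $|\psi|^2=|u|^2/\ell^2$, where
$$u(\xi,\eta)=\frac1{\sqrt{2\pi}}\int\sqrt{\varpi(s-\xi)}\,e^{-i\eta s}f(s)\,ds,\qquad\varpi(s)=\frac{e^{-s^2}}{\sqrt\pi}. \tag{2}$$
Equivalently, $|u|=(2\pi)^{-1/2}|F(z)|e^{-|z|^2/2}$ with $z=(\xi-i\eta)/\sqrt2$. Here $F=\sum c_nz^n/\sqrt{n!}$ is entire, and the $c_n$ are the Hermite coefficients of $f$.

Squaring Eq. (2) gives
$$u^2=\frac1{\sqrt\pi}\int\varpi(\xi'-\xi)e^{-2i\eta\xi'}Q_f(\xi')\,d\xi',\qquad Q_f(\xi)=\int\varpi(s)f(\xi+s)f(\xi-s)\,ds. \tag{3}$$
By Parseval's theorem, $\sqrt{2\pi}\int|u|^4=\int|Q_f|^2$. The interaction energy of Ref. [3] is $\sqrt{2\pi}\gamma\int|\psi|^4$, so up to a constant
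$$E=\kappa\langle P^2+\alpha^2X^2\rangle+\gamma\ell^{-2}\int|Q_f|^2 . \tag{4}$$
After rescaling the amplitude, the ground states are the minimizers of
$$\mathcal E(f)=\int\left(|f'|^2+\alpha^2\xi^2|f|^2+\tfrac12|Q_f|^2\right),\qquad\int|f|^2=\mathcal N=\frac{2\gamma}{\kappa\ell^2}. \tag{5}$$
They exist by the usual compactness argument, and they satisfy
$$-f''+\alpha^2\xi^2f+T(f)=\lambda f,\qquad T(f)(\xi)=\int\varpi(s)Q_f(\xi-s)\bar f(\xi-2s)\,ds. \tag{6}$$

Let $m(\xi)=\mu-\alpha^2\xi^2$ and $m_\pm=\max(\pm m,0)$, and let $R=\sqrt\mu/\alpha$ be the half-length of this parabola. We define the control parameter $\mu$ by $\int m_+=\mathcal N$, that is,
$$\mu^{3/2}=\frac34\alpha\mathcal N=\frac{3\omega_-}{b_-^4\ell^2}\,\frac{\gamma\,s_x^{1/2}}{s_y^{3/2}}. \tag{7}$$

### B. Local estimates

Define $M_f=\varpi*|f|^2$, $K_f=\varpi*|f'|^2$ and $D_f=M_f-|Q_f|$. Expand $f(\xi+s)$ in the Hermite polynomials orthonormal for $\varpi$, with coefficients $a_n$. Then $M_f=\sum|a_n|^2$, $K_f=2\sum n|a_n|^2$ and $Q_f=\sum(-1)^na_n^2$. Hence
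$$0\le D_f\le K_f . \tag{8}$$

Equation (2) gives $\int|u|^2d\eta=M_f$ and, after an integration by parts, $\int\eta^2|u|^2d\eta\le K_f+M_f$. Equation (3) gives $|u|^2\le\pi^{-1/2}\varpi*|Q_f|$. Splitting the first integral at $|\eta|=Y\ge2$, we obtain
$$M_f\le2Y\,\varpi*|Q_f|+2Y^{-2}K_f . \tag{9}$$
Finally, $|f(s)-f(\xi)|\le|s-\xi|^{1/2}\|f'\|_2$ implies
$$\left|u-\pi^{-1/4}e^{-\eta^2/2-i\xi\eta}f(\xi)\right|\le C\|f'\|_2 . \tag{10}$$

### C. Criterion for a vortex

A wave function in this band can have zeros far outside the cloud [6]. To separate these from physical vortices we use Tukey's half-space depth. The *depth* of a zero is the smallest fraction of the atoms in a half-plane whose boundary passes through it. It is unchanged by stretching the axes, and it equals $1/2$ at the center of an inversion-symmetric cloud. Let $\chi$ be the supremum of the depths of all zeros, with $\chi=0$ if there are none.

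We need two elementary facts.

**(i)** Suppose that, after stretching the axes, the normalized densities converge uniformly to a continuous probability density that is positive on an open convex set and zero elsewhere. Then $\chi\to0$. Indeed, a compact convex subset containing nearly all the atoms is eventually free of zeros, and any point outside it can be separated from it by a line.

**(ii)** If $|u|$ grows at most polynomially and has no zero, then $F$ is the exponential of a polynomial of degree at most two (Hadamard's theorem). Thus $\ln|u|$ is a quadratic polynomial, bounded above and with negative Laplacian. It follows that $|u|\le Ce^{-l^2}$ for some nonzero linear function $l(\xi,\eta)$.

## III. THE PHASE DIAGRAM

We first examine the circular trap and the infinite channel. These two limits govern the two ends of the vortex phase in the asymmetric trap.

### A. Symmetric geometry

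In this subsection $\|f\|_2=1$. Let $a=(X+iP)/\sqrt2$. In the two-particle state $f\otimes f$, let $w_j$ be the probability of $j$ quanta in the relative mode $(a_1-a_2)/\sqrt2$. Only even $j$ occur, and $\sum jw_j=\langle a^\dagger a\rangle-|\langle a\rangle|^2$.

Up to scaling, $Q_f$ is the projection of $f\otimes f$ onto $j=0$, and $\int|Q_f|^2=w_0/\sqrt{8\pi}$. Up to a constant, Eq. (4) therefore becomes
$$E=\Delta\langle a^\dagger a\rangle-B\,\mathrm{Re}\langle a^2\rangle+\tfrac12G|\langle a\rangle|^2+GU,\qquad U=\sum_{j\ge4}\left(\tfrac j2-1\right)w_j, \tag{11}$$
where
$$G=\frac{\gamma}{\sqrt{8\pi}\,\ell^2},\qquad B=\kappa(1-\alpha^2)=\frac{d}{4\Omega\omega_-\ell^2},\qquad\Delta=\kappa(1+\alpha^2)-\frac G2 .$$
A displacement in the $(X,P)$ plane leaves the interaction in Eq. (4) unchanged. Hence every ground state has $\langle a\rangle=0$.

For a circular trap $B=0$, and the transition occurs at $\Delta=0$. There, all centered states with $U=0$ are degenerate. The underlying inequality and the degenerate family are known [14–17]. We recall the classification because we need its parametrization.

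The entire function representing $f\otimes f$ is
$$\Psi(Z,z)=F\!\left(\tfrac{Z+z}{\sqrt2}\right)F\!\left(\tfrac{Z-z}{\sqrt2}\right),$$
and $U=0$ means that $\Psi$ has degree at most two in $z$. Thus $F$ has at most one zero. Hadamard's theorem, together with the polynomial dependence on $z$, gives $F=(\beta_0+\beta_1z)e^{\beta_2z}$. These are the displacements of $\sqrt{1-p}\,|0\rangle+e^{i\theta}\sqrt p\,|1\rangle$, with $0\le p\le1$. After centering, they have
$$\langle a^\dagger a\rangle=p^2,\qquad\langle a^2\rangle=-e^{2i\theta}p(1-p).$$

### B. Channel geometry

Let a bar denote the average over a period. We define
$$\mu_*=\inf_g\ \frac{\overline{|g'|^2}}{\overline{|g|^2}-\left(\overline{|Q_g|^2}\right)^{1/2}}, \tag{12}$$
where $g$ ranges over periodic $H^1$ functions, of any period, for which the denominator is positive.

**Upper bound.** The function $g=\cos k\xi$ describes one row of vortices and has $Q_g=\frac12(e^{-k^2}+\cos2k\xi)$. Taking $k^2=0.9$ gives
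$$\mu_*\le\frac{k^2}{1-\sqrt{1/2+e^{-2k^2}}}<4.883 .$$

For comparison, $g=1+i\delta\cos k\xi$ with $\delta\to0$ gives the quotient $k^2/(1-e^{-k^2/2})^2$. Its minimum is the roton threshold of Ref. [7]. At that minimum $e^{k^2/2}=1+k^2$, so $k^2>2.5$, and the quotient equals $(1+k^2)^2/k^2>4.9$. Thus $\mu_*$ is strictly below the roton threshold.

**Lower bound.** For $g=\sum g_ke^{ik\xi}$,
$$\overline{|Q_g|^2}=\sum_{q,q'}e^{-(q^2+q'^2)/2}\,\Gamma(q,q'),\qquad\Gamma(q,q')=\sum_kg_k\,g_{k+q+q'}\,g^*_{k+q}\,g^*_{k+q'} .$$
Since $\Gamma$ is symmetric, we may add any antisymmetric function to the kernel. We use this freedom to construct a positive Fourier representation, in the spirit of the bounds for sphere packing and for the Abrikosov ratio [18].

Let $\Pi(t)=(t+7)(t-8)^2/388$, which is nonnegative for $t\ge0$. Gaussian integration gives
$$\int\frac{ds}{\sqrt{2\pi}}\,e^{iq's-(q^2+s^2)/2}\,\Pi(q^2+s^2)=e^{-(q^2+q'^2)/2}\left[1+\frac{(q^2-q'^2)^3-6(q^4-q'^4)-57(q^2-q'^2)}{388}\right],$$
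which is an admissible kernel. Moreover,
$$\sum_{q'}\Gamma(q,q')e^{iq's}=\Big|\sum_kg_k^*g_{k+q}e^{iks}\Big|^2\ge0,$$
so we may discard all terms with $q\neq0$.

The measure $d\nu=(2\pi)^{-1/2}e^{-s^2/2}\Pi(s^2)\,ds$ has total weight one and second moment $274/388$. By the Cauchy-Schwarz inequality,
$$\left(\overline{|Q_g|^2}\right)^{1/2}\ge\sum_k|g_k|^2\int\cos ks\,d\nu\ge\overline{|g|^2}-\frac{137}{388}\,\overline{|g'|^2}.$$
Hence $\mu_*\ge388/137$.

### C. Asymmetric geometry

#### 1. The re-entrant transition line

**Theorem 1.** (a) *Fix $\mu'<\mu_*$, and put $\sigma=(\alpha/\mu)\ln(2+\mu/\alpha)$. For $\alpha\le\mu\le\mu'$, every ground state satisfies*
$$\sup_{\xi,\eta}\left|\sqrt\pi\,|u|^2-m_+(\xi)e^{-\eta^2}\right|\le C\mu\sqrt\sigma , \tag{13}$$
*where $C$ depends only on $\mu'$. In particular, $\chi\to0$ as $\alpha/\mu\to0$.*

(b) *Let $\alpha\to0$ and $\mu\to\bar\mu\in(\mu_*,\infty)$. There is $c>0$ such that every ground state eventually has at least $cR$ zeros of depth at least $c$.*

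*Proof.* Set $e(f,m_+)=|f'|^2+\frac12(|Q_f|-m_+)^2$. Since $\int\xi^2M_f=\int(\xi^2+\frac12)|f|^2$, we have the identity
$$\mathcal E=\left(\mu-\tfrac12\alpha^2\right)\mathcal N-\tfrac12\int m_+^2+\mathcal X,\qquad\mathcal X=\int\left[e(f,m_+)-m_+D_f+m_-M_f\right]. \tag{14}$$
The only negative term in $\mathcal X$ is $-m_+D_f$. Steps 1 and 2 below hold whenever $\alpha\le\mu$ and $\mu$ is bounded.

*Step 1: upper bound.* Take $f_0=A\,m_+/\sqrt{m_++\alpha}$, with $A$ fixed by the norm. Then $A^2=1+O(\alpha/\mu)$ and $|f_0^2-m_+|\le C\alpha$. Also $f_0'^2\le Cm_+'^2/(m_++\alpha)$ and $|m_+'|\le2\alpha\sqrt\mu$. Using $\int|Q_{f_0}|^2\le\int M_{f_0}^2\le\int f_0^4$, we find
$$\min\mathcal X\le\tfrac12\alpha^2\mathcal N+\int\left[f_0'^2+\tfrac12(f_0^2-m_+)^2\right]\le C\sigma\mu^{3/2}. \tag{15}$$
In particular, $0\le\lambda\le2\mathcal E/\mathcal N\le C$.

*Step 2: the amplitude is bounded.* Let $S=\max|f|=|f(\xi_0)|$, and suppose $S\ge1$. Put $\rho(\xi)=\mathrm{sech}[(\xi-\xi_0)/S]$. Then $|\rho''|\le\rho$ and
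$$|\rho(\xi+s)+\rho(\xi-s)-2\rho(\xi)|\le S^{-2}s^2e^{|s|}\rho(\xi).$$
Multiply Eq. (6) by $\rho\bar f$, integrate, and symmetrize the interaction term in $s$. The factor $S^{-2}$ compensates the two extra factors of $f$ in the error, so
$$\int\rho\left(|f'|^2+|Q_f|^2\right)\le C\int\rho|f|^2+C\int\rho|Q_f| .$$
Because $\varpi*\rho$ is comparable to $\rho$, Eq. (9) gives
$$\int\rho|f|^2\le CY\int\rho|Q_f|+CY^{-2}\int\rho|f'|^2 .$$
For a large fixed $Y$, these inequalities imply $\int\rho(|f'|^2+|f|^2)\le C\int\rho\le CS$. The Sobolev inequality on $[\xi_0-1,\xi_0+1]$ yields $S^2\le CS$. Hence $S\le C$.

*Step 3: lower bound for $\mu\le\mu'$.* We show that, for some $t>0$,
$$\int m_+D_f\le\left(1-\tfrac t2\right)\int e(f,m_+)+C\alpha\mu^{3/2}. \tag{16}$$
For $\mu\le\frac12$ this follows from Eq. (8), so assume $\mu\ge\frac12$.

For periodic $g$ and a constant $m_0\in[0,\mu']$, Eq. (12) and the arithmetic-geometric mean inequality give
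$$m_0\overline{D_g}\le\frac{m_0}{\mu_*}\overline{|g'|^2}+\frac12\overline{(|Q_g|-m_0)^2}.$$
Equation (8) also gives $m_0\overline{D_g}\le m_0\overline{|g'|^2}$. Combine these with weights $1-t$ and $t$, choosing $t$ so that $(1-t)\mu'/\mu_*+t\mu'\le1-t$. The result is
$$m_0\overline{D_g}\le(1-t)\,\overline{e(g,m_0)} . \tag{17}$$

We transfer this inequality to the trap by cutting the line into intervals of length $L$. Let $\beta(\xi)=\int e^{-|\xi-\xi'|}|f'(\xi')|^2d\xi'$. By averaging over the position of the grid, we can choose the cut points $\xi_j$ so that
$$\sum_j\beta(\xi_j)\le\frac2L\int|f'|^2 .$$

On each interval $I=[\xi_j,\xi_{j+1}]$ that meets $[-R,R]$, extend $f|_I$ by repeated even reflection to a $2L$-periodic function $g$. By reflection symmetry, Eq. (17) holds with the averages taken over $I$. We use it with $m_0=\max_Im_+$.

At a distance $s$ beyond an endpoint $\xi_j$, we have $|f-g|^2\le2se^s\beta(\xi_j)$. The Gaussian decay of $\varpi$ then gives
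$$\int_IM_{f-g}\le C[\beta(\xi_j)+\beta(\xi_{j+1})],$$
with $C$ independent of $L$. The representation
$$D_f(\xi)=\min_\theta\frac12\int\varpi(s)\left|e^{-i\theta}f(\xi+s)-e^{i\theta}\bar f(\xi-s)\right|^2ds$$
shows that $\sqrt{D_f}\le\sqrt{D_g}+\sqrt{2M_{f-g}}$. In addition, $|Q_f-Q_g|\le2S\sqrt{M_{f-g}}$, and $|m_0-m_+|\le C\alpha L$ on $I$. For any $\delta\in(0,1)$ it follows that
$$\int_Im_+D_f\le(1+\delta)^2(1-t)\int_Ie(f,m_+)+C_\delta\left[\beta(\xi_j)+\beta(\xi_{j+1})+\alpha^2L^3\right].$$
Sum over the at most $2R/L+2$ intervals. Choosing first $\delta$ small and then $L$ large proves Eq. (16).

*Step 4: the pointwise estimate.* Equations (14)–(16) give
$$\int e(f,m_+)+\int m_-M_f\le C\sigma\mu^{3/2}. \tag{18}$$
Within a distance $\mu^{-1/2}$ of any $\xi$, there is therefore a point $\xi'$ with $\big||Q_f(\xi')|-m_+(\xi')\big|\le C\mu\sqrt\sigma$. At this point,
$$|m_+(\xi')-m_+(\xi)|\le2\alpha,\qquad|f(\xi'\pm s)-f(\xi)|^2\le C(1+|s|)\sigma\mu .$$
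Inserting the last bound into the definition of $Q_f$ yields $\big||f(\xi)|^2-m_+(\xi)\big|\le C\mu\sqrt\sigma$. Equation (10) now gives Eq. (13), and fact (i) completes part (a).

*Step 5: energy gain for $\bar\mu>\mu_*$.* Choose a periodic $g$ whose quotient in Eq. (12) is less than $\bar\mu$. Normalize it by $\overline{|Q_g|^2}=\bar\mu^2$. Then
$$\overline{|g'|^2-\bar\mu|g|^2+\tfrac12|Q_g|^2}=-\tfrac12\bar\mu^2-c_1,\qquad c_1>0 .$$
Replace $f_0$ by $g$ on $|\xi|\le\delta R$, interpolating over unit intervals at the ends. The quantity $\mathcal E-\mu\int|f|^2$ changes by at most $[-2c_1\delta+C\delta^3+o(1)]R$.

The norm is restored by a factor $\sqrt{1+r}$ with $r=O(\delta)+o(1)$. This causes the further change
$$r\int\left(|f'|^2-m|f|^2+|Q_f|^2\right)+\tfrac12r^2\int|Q_f|^2 .$$
The first integral is $o(R)$ for $f_0$, and hence $O(\delta R)+o(R)$ for the modified function. The further change is thus $O(\delta^2R)+o(R)$. A small fixed $\delta$ gives $\min\mathcal X\le-cR$.

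By Eq. (14), every ground state has $\int m_+D_f\ge cR$. Since $D_f\le S^2$, there is a set $\Sigma\subset[-R,R]$ of length at least $cR$ on which $D_f\ge c$.

*Step 6: the energy gain requires vortices.* Take any sequence of ground states and points $\xi_0\in\Sigma$, and translate $\xi_0$ to the origin. By Eq. (6) and Step 2, a subsequence converges locally uniformly to a bounded function $f_\infty$ with
$$-f_\infty''+T(f_\infty)=\lambda_\infty f_\infty,\qquad D_{f_\infty}(0)>0 .$$

Suppose its transform $u_\infty$ has no zero. By fact (ii), $F_\infty'=(\beta_0+\beta_1z)F_\infty$, which means $(a-\beta_1a^\dagger-\beta_0)f_\infty=0$. The nonzero continuous solutions are $f_\infty=e^{q}$, where $q$ is a polynomial of degree at most two. Gaussian integration shows that $T(f_\infty)/f_\infty$ is a constant times the exponential of a polynomial. It must also equal the polynomial $q''+q'^2+\lambda_\infty$, so $q'$ is constant. Then $f_\infty$ is a plane wave and $D_{f_\infty}=0$, a contradiction.

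Every such limit is therefore a nontrivial real-analytic function with a zero. Hurwitz's theorem, applied to arbitrary subsequences, gives a number $Y$ such that every $\xi_0\in\Sigma$ eventually has a zero of $u$ within distance $Y$ of $(\xi_0,0)$. No limit vanishes on an open set, so the unit squares centered at $(\xi_0,\pm(Y+1))$ also each carry weight $\int|u|^2\ge c$.

Divide $\Sigma$ into three consecutive parts of equal length. The middle part supplies at least $cR$ distinct zeros. The squares belonging to the two outer parts put weight at least $cR$ in each of the four quadrants around any of these zeros. Every half-plane bounded by a line through the zero contains one quadrant, and $\mathcal N=4\mu R/3$. This proves part (b). ∎

To express the result in trap parameters, let $s_x/d\to0$. Then $\alpha\to0$, $\omega_-^2\simeq\omega_y^2+3$, $b_-\simeq\omega_-/2$ and $\ell^{-2}\simeq\omega_-^2/2$. Equation (7) becomes
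$$\mu^{3/2}\simeq\frac{24\gamma\,s_x^{1/2}}{\omega_-d^{3/2}} .$$
Setting $\mu=\mu_*$ gives Eq. (1). On that line $s_x/d=O(\epsilon^2/\gamma^2)$, so the limit is the one required. For small asymmetry, Eq. (1) reads $1-\Omega\simeq\mu_*^3\epsilon^3/36\gamma^2$.

The trap thus contains many vortices for $4.883<\mu<4.9$, although a uniform channel of density $\mu$ is still below its roton instability. The single row wins earlier than in the comparison at fixed density [7,9] because the center of a trap can draw atoms from the wings, as in Step 5.

#### 2. The threshold interaction

The next result holds uniformly in $0<\alpha<1$.

**Theorem 2.** (a) *As $\mu\to0$, the ground states have $\chi\to0$.*

(b) *There are absolute constants $\mu_1,\chi_1>0$ such that, for $\mu\ge\mu_1$, every ground state has $\chi\ge\chi_1$.*

*Proof of (a).* It suffices to consider subsequences. If $\alpha/\mu\to0$, Theorem 1(a) applies. Otherwise we may assume that $\alpha$ converges and that $\mathcal N/\sqrt\alpha=\frac43(\mu/\alpha)^{3/2}$ has a finite limit $g_0$. Write $f(\xi)=\sqrt{\mathcal N}\alpha^{1/4}\tilde f(\sqrt\alpha\,\xi)$, so that
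$$\frac{\mathcal E}{\alpha\mathcal N}=\int\left(|\tilde f'|^2+t^2|\tilde f|^2+\frac{\mathcal N}{2\sqrt\alpha}|\tilde Q|^2\right)dt,\qquad\tilde Q(t)=\int\varpi(s)\tilde f(t+\sqrt\alpha s)\tilde f(t-\sqrt\alpha s)\,ds .$$

If $\alpha$ has a positive limit, then $g_0=0$. The function $\tilde f$ tends to the Gaussian ground state, whose transform has no zero.

If $\alpha\to0$, then $\|\tilde Q-\tilde f^2\|_2\le C\sqrt\alpha\,\|\tilde f\|_\infty\|\tilde f'\|_2\to0$. A subsequence converges uniformly to a minimizer $\tilde f_\infty$ of the ordinary one-dimensional Gross-Pitaevskii functional with coupling $g_0$. Its modulus is also a minimizer, and hence a nonnegative solution of a second-order differential equation, so it vanishes nowhere. By Eq. (10), the normalized density converges uniformly to $\pi^{-1/2}|\tilde f_\infty(t)|^2e^{-\eta^2}$.

In both cases fact (i) applies.

*Proof of (b).* Consider any sequence with $\mu\to\infty$, and put $V=\eta^2+\alpha^2\xi^2$. Equation (6) gives
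$$\int V|u|^2+\sqrt{2\pi}\int|u|^4\le(\lambda+1)\mathcal N .$$
At least half the atoms lie in the ellipse $V\le2(\lambda+1)$, whose area is $2\pi(\lambda+1)/\alpha$. The Cauchy-Schwarz inequality then yields $\alpha\mathcal N\le C(\lambda+1)^2$. In particular, $\lambda\to\infty$.

For a normalized $\phi$ orthogonal to $f$, with transform $u_\phi$, nonnegativity of the second variation implies
$$\lambda\le\langle\phi|P^2+\alpha^2X^2|\phi\rangle+3\sqrt{2\pi}\int|u|^2|u_\phi|^2 .$$
We can choose $\phi$ in the span of the first two oscillator states displaced to any point $z_1$. The first term is then at most $2V(z_1)+C$, and $|u_\phi|^2\le Ce^{-|z-z_1|^2/2}$. Hence
$$\int e^{-|z-z_1|^2/2}|u|^2\ge c\lambda\qquad\text{whenever }V(z_1)\le\lambda/4 . \tag{19}$$

Since $\mathcal N\le C\lambda^2/\alpha$, averaging over the ellipse $V\le\lambda/16$ produces a point $z_0$ in it with
$$\int(1+|z-z_0|)^{-3}|u|^2\le C\lambda .$$
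Displace $z_0$ to the origin and divide $u$ by $\sqrt\lambda$. By the mean-value inequality for entire functions, a subsequence converges locally uniformly to a function of polynomial growth. This limit satisfies Eq. (19), with $c$ on the right, at every $z_1$. By fact (ii) it has a zero. Hurwitz's theorem then gives a zero of $u$ at bounded distance from $z_0$.

Each quadrant around this zero contains a part of the ellipse $V\le\lambda/4$ that has area at least $c\lambda/\alpha$ and lies at distance at least $c\sqrt\lambda$ from the sides of the quadrant. Integrating Eq. (19) over that part shows that the quadrant has weight at least $c\lambda^2/\alpha-Ce^{-c\lambda}\mathcal N\ge c\mathcal N$. The constants are absolute, which proves (b). ∎

Fix any depth $\chi_0\in(0,\chi_1]$. Define $\gamma_c$ as the infimum of the couplings for which some ground state, at some $\Omega$, has $\chi\ge\chi_0$.

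The relation $\omega_+^2+\omega_-^2=s_x+s_y+4\Omega^2$ gives $\omega_-^2\le7$ and $b_-^{-1}\ell^{-2}\le2\omega_-$. Hence Eq. (7) implies $\mu^{3/2}\le21\gamma/\epsilon$ at every rotation speed. Conversely, the prefactor in Eq. (7) is bounded below for $\Omega\ge\frac12$, and the choice $s_x=d/4$ gives $\mu^{3/2}\ge c\gamma/\epsilon$. Theorem 2 therefore yields
$$c(\chi_0)\,\epsilon\le\gamma_c\le C\epsilon . \tag{20}$$
For any fixed $\gamma$ and $\epsilon$, Eq. (7) also gives $\mu\to0$ as $\Omega\to1$. Thus the vortex-free state returns at every interaction strength.

#### 3. Character of the first transition

We return to $\|f\|_2=1$ and Eq. (11). For fixed $\gamma<\sqrt{8\pi}$, $\Omega$ near $\Omega_0$, and $\epsilon\to0$, its coefficients are
$$\Delta=\left(1+\tfrac\epsilon2\right)\Omega_0-\Omega+O(\epsilon^2),\qquad B=\frac{\epsilon}{\Omega(1+\Omega)}+O(\epsilon^2),\qquad G=\frac\gamma{\sqrt{2\pi}}+O(\epsilon). \tag{21}$$
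In the same limit, $z\to x+iy$.

**Theorem 3.** (a) *Let $B/G\to0$ and $\Delta/B\to\vartheta\in\mathbb R$. Up to a phase and the inversion $z\to-z$, the ground state converges in the oscillator energy norm to*
$$F\propto(z-iy_v)\,e^{-i\sqrt{p(1-p)}\,z},\qquad y_v=(1+p)\sqrt{\frac{1-p}p},\qquad p=\frac1{\max(1,\,2+2\vartheta)} . \tag{22}$$

(b) *Let $\Delta>0$, $\tau=B/4\Delta\to0$ and $\Delta/G\tau^3\to r\in(0,\infty)$. The total occupation of odd states is*
$$\sum_{n\ \mathrm{odd}}|c_n|^2=\frac{\tau^3}{3}\left[\max\left(16-\frac{17r}3,\,0\right)+o(1)\right]. \tag{23}$$

*Proof of (a).* Put $n=\langle a^\dagger a\rangle$. Comparison with $|0\rangle$ gives $GU\le|\Delta|n+B(n+\frac12)$. Also $n\le2+2U$, because $w_0=1-n/2+U\ge0$. Thus $n$ is bounded and $U\to0$.

A subsequence converges in $L^2$ to a centered state with $U=0$. Since $0\le n-2w_2\le4U$, the values of $n$ converge to that of the limit. The convergence therefore holds in the energy norm.

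Now divide Eq. (11) by $B$ and use the states of Sec. III A as trial states. Because $U\ge0$, the limit minimizes $\vartheta p^2+p(1-p)\cos2\theta$. The minimum has $\theta=\pm\pi/2$, which is immaterial if $p=1$, and the stated value of $p$. Centering this state gives Eq. (22).

*Proof of (b).* Define the small number $t$ by $2t/(1+t^2)=4\tau$, so that $t=2\tau+O(\tau^3)$. Completing the square in Eq. (11) shows that the ground state minimizes
$$J=\frac{\Delta}{G(1+t^2)}\|(a-ta^\dagger)f\|^2+\tfrac12|\langle a\rangle|^2+U .$$
The first coefficient is $\tau^3[r+o(1)]$.

Write $F=\sum F_kz^k$. The coefficients of $z^4$, $z^6$ and $Z^2z^4$ in $\Psi$ are $v_0/4$, $v_1/8$ and $v_2/8$, where
$$\begin{aligned}
v_0&=2F_0F_4-2F_1F_3+F_2^2,\\
v_1&=2F_0F_6-2F_1F_5+2F_2F_4-F_3^2,\\
v_2&=30F_0F_6-10F_1F_5-2F_2F_4+3F_3^2 .
\end{aligned}$$
The monomials $Z^kz^j$ are orthogonal, with squared norm $k!\,j!$. Hence
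$$U\ge\tfrac32|v_0|^2+\tfrac{45}2|v_1|^2+\tfrac34|v_2|^2\ge\tfrac32|v_0|^2+\tfrac3{34}\left|18F_3^2-32F_2F_4+20F_1F_5\right|^2 . \tag{24}$$
The second step is the Cauchy-Schwarz inequality for $v_2-15v_1$.

For an upper bound, fix $\zeta\ge0$ and take the polynomial with
$$F_0=1,\quad F_1=-6\tau F_3,\quad F_2=\tau,\quad F_3=i\sqrt{\zeta\tau^3/18},\quad F_4=-\tfrac12\tau^2,\quad F_5=-\tfrac15\tau F_3 .$$
Choose $F_6=O(\tau^3)$ to saturate the Cauchy-Schwarz step. Then $\langle a\rangle=O(\tau^{7/2})$. The coefficients of $z^4$, of $Zz^4$, and of all monomials of total degree at least seven in $\Psi$ are also $O(\tau^{7/2})$. After normalization,
$$J=\tau^6\left[r\zeta+\tfrac3{34}(16-\zeta)^2+o(1)\right]. \tag{25}$$

A ground state must therefore have $\|(a-ta^\dagger)f\|^2=O(\tau^3)$ and $U=O(\tau^6)$. The operator $(a-ta^\dagger)/\sqrt{1-t^2}$ is an annihilation operator with vacuum $e^{tz^2/2}$. With a suitable phase, it follows that $F=e^{tz^2/2}+O(\tau^{3/2})$ in the energy norm.

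Thus $F_2=\tau+O(\tau^{3/2})$, and the odd part of $F$ is $O(\tau^{3/2})$. The condition $\langle a\rangle=0$ gives $F_1=O(\tau^{5/2})$. The bound $v_0=O(\tau^3)$ gives $F_4=-\tau^2/2+o(\tau^2)$.

Set $\zeta=18|F_3|^2/\tau^3$. Using Eq. (24), and keeping only the odd part of $f$ in the first term of $J$, we obtain
$$J\ge\tau^6\left[r\zeta+\tfrac3{34}(16-\zeta)^2+o(1)\right]+r\tau^3\sum_{n\ge5,\ n\ \mathrm{odd}}n|c_n|^2 .$$
Comparison with Eq. (25) shows that the last sum is $o(\tau^3)$ and that $\zeta\to\max(16-17r/3,0)$. Since $|c_3|^2=\zeta\tau^3/3$ and $|c_1|^2=O(\tau^5)$, Eq. (23) follows. ∎

To leading order, the odd occupation sets in continuously at $r=48/17$, that is, at $\Delta=(3GB^3/68)^{1/4}$. The vortex then moves in along the tight axis and reaches the center at $\Delta=-B/2$. By Eq. (21), the two ends of the transition are
$$\Omega_{\rm onset}\simeq\Omega_0-\left[\frac{3\gamma\,\epsilon^3}{68\sqrt{2\pi}\,\Omega_0^3(1+\Omega_0)^3}\right]^{1/4},\qquad
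\Omega_{\rm center}\simeq\Omega_0+\frac\epsilon2\left[\Omega_0+\frac1{\Omega_0(1+\Omega_0)}\right]. \tag{26}$$
A small asymmetry thus delays the central vortex, as found in Ref. [3], but it makes the transition begin below $\Omega_0$.

Reference [3] locates the transition by the condition $|c_0|=|c_1|$. For the state (22), this reads $(1-p)(1+p)^2=p^5$, so $p\approx0.862$ and $\Delta\approx-0.420B$. With $\gamma=1$ and $\epsilon=10^{-3}$, Eq. (21) gives $\Omega\approx0.80122$. The numerical value reported there is $0.80125\pm0.00005$.

## IV. THE ANGULAR MOMENTUM

In the rotating frame, $L_z=x\dot y-y\dot x+\Omega(x^2+y^2)$. The mode decomposition gives, per particle,
$$\langle L_z\rangle=2\ell^2\kappa\langle P^2+\alpha^2X^2\rangle-\ell^2\omega_-+\Omega\langle x^2+y^2\rangle . \tag{27}$$
For $\epsilon\to0$ this reduces to $\langle a^\dagger a\rangle$. Theorem 3(a) therefore replaces the unit jump of the symmetric trap by the universal curve
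$$\langle L_z\rangle\to p^2=\frac1{[\max(1,\,2+2\Delta/B)]^2}. \tag{28}$$
It is continuous and has a kink where the vortex reaches the center.

For $\Omega\to1$ at fixed $\gamma$ and $\epsilon$, both $\mu$ and $\alpha/\mu$ tend to zero. Equation (13) then gives uniform convergence to the profile of Ref. [6]. The term $m_-M_f$ in Eq. (18) shows that the region $|\xi|>2R$ contributes $o(R^2)$ to $\langle\xi^2\rangle$. Hence $\langle\xi^2\rangle\simeq R^2/5$. The other terms in Eq. (27) remain bounded, so
$$\langle L_z\rangle\simeq\tfrac15(3\gamma)^{2/3}(\omega_y^2+3)^{1/6}(1-\Omega^2)^{-2/3}. \tag{29}$$
Any repulsion therefore changes the exponent of the divergence from $1/2$, the value in the finite basis of Ref. [3], to $2/3$.

## V. CONCLUSION

The parameter $\mu$ of Eq. (7) organizes the phase diagram. Vortices are absent from the cloud when it is small and present when it is large, which gives a threshold of order $\epsilon$ and re-entrance for every coupling above it. Far above the threshold, the vortex phase begins through the continuous transition of Eqs. (22)–(26) and ends on the line (1).

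These results are exact statements about the mean-field energy in the lowest band. As in Ref. [3], mixing with higher bands is not included. The constant $\mu_*$ is characterized exactly by Eq. (12), but we have only bounded its numerical value, and the constants in Eq. (20) are not evaluated. We have not determined the arrangement of the vortices just above $\mu_*$, nor the order of the transitions near the tip $\gamma\approx\gamma_c$.
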